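\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SkCat}{SkCat}
\DeclareMathOperator{\SkAlg}{SkAlg}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\bop}{\mathrm{bop}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\md}{\text{-}\mathrm{mod}}

\title{Cartan products and the generic invertibility of parabolic defects}
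\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown, G\'omez Garc\'ia, Jordan and Vancraeynest showed that the composite of the Borel defect with its dual becomes a Weyl defect once a single skein is inverted. We give a short proof of their theorem, for every connected reductive group.

The main step is to find a non-zero invariant vector in each non-zero module over the localised skein algebra of the digon. We do this by choosing an extremal simple submodule and sliding a strand past a cup. The representation theory involved goes no further than complete reducibility and the Cartan component of a tensor product.
\end{abstract}

\tableofcontents

\section{Introduction}

Two Borel subgroups of a reductive group $G$ in general position meet in a maximal torus $T$, and all such pairs are conjugate. An equivariant sheaf on generic pairs of flags is therefore just a representation of $T$. This fact lies behind the open Bruhat cell, the Gauss decomposition, and the coordinates of Fock and Goncharov on moduli of local systems \cite{FG06}.

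In skein theory, flags are carried by the parabolic defects of \cite{JLSS,BJ}, which separate $G$-regions from $T$-regions. A pair of flags corresponds to the digon $\PP_2$, and general position is imposed by inverting a skein $A_\rho$ that runs across it. Brown, G\'omez Garc\'ia, Jordan and Vancraeynest \cite{BGJV} proved that this localisation fuses the two parabolic defects into a Weyl defect, producing the surface $\WW$ of Figure~\ref{fig}. Our purpose is to give a simpler proof of their result.

\begin{theorem*}[Thm.~\ref{thm:main}; {\cite[Thm.~3.5]{BGJV}}]
For every connected reductive group $G$ there is a $T\times T^{\bop}$-equivariant isomorphism of internal skein algebras
\[
\SkAlg^{int}(\PP_2)[A_\rho^{-1}]\cong\SkAlg^{int}(\WW),
\]
and it induces an equivalence $\widehat{\SkCat}(\PP_2)[A_\rho^{-1}]\simeq\widehat{\SkCat}(\WW)$.
\end{theorem*}

Both algebras turn out to be the group algebra of the weight lattice. The difficulty is to show that the localised category of the digon is still described by its algebra when no gate is placed in the $G$-region. That category consists of $U_q(\mathfrak g)$-equivariant modules over $S=O_q(G/N)^{\otimes2}$, and one must prove that taking invariants kills none of them.

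The proof in \cite[\S4]{BGJV} first identifies the whole of $S[A_\rho^{-1}]$ with a twisted form of $O_q(T)\otimes O_q(G)$. The comparison map is built from the half-twist element. Its injectivity comes from the triangular decomposition, and its surjectivity from a generation theorem of Joseph \cite[Ch.~9]{Jos}. The description of equivariant $O_q(G)$-modules then finishes the step. We replace this chain by one lemma, in which $A_\kappa$ denotes the skein across the digon coloured by $V_\kappa$.

\begin{lemma*}[Lemma~\ref{lem:key}]
A non-zero equivariant $S$-module on which every $A_\kappa$ acts injectively contains a non-zero invariant vector.
\end{lemma*}

Its proof is two paragraphs long. Minimising a height gives a copy of some $V_\kappa$ in the module on which one factor of $S$ acts through the Cartan product. Contracting this copy with the other factor gives an invariant vector. The braiding is a scalar on the Cartan component, and it follows that this vector generates the image of our copy under $A_\kappa$. So it is not zero.

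The surface $\WW$ is also easier to treat than in \cite{BGJV}, where each junction is compared with the localised digon and the results are tensored together. We observe that a junction is free of rank one over the Weyl defect. Both junctions can thus be cut away, with no reference to $G$.

\paragraph{Earlier work.}
The case of $\mathrm{SL}_2$ goes back to Jordan, Le, Schrader and Shapiro \cite[Thm.~3.63]{JLSS}. We keep their reduction of the problem to conservativity of the invariants functor. It is also used in \cite{BGJV}, where the groundwork for general $G$ is credited to Schrader and Shapiro. The properties of $A_\lambda$ in Lemma~\ref{lem:A} are known from \cite[\S4.1]{BGJV}, and Ishibashi and Oya \cite{IO} compute localised algebras of invariants in greater generality. We derive what we need directly. Using height to isolate the Cartan product is an idea from the contractions of Popov and Grosshans \cite{Pop,Gro}. The cutting argument of Lemma~\ref{lem:cut} is a special case of excision in the manner of Walker and Cooke \cite{Wal,Coo}. To our knowledge, the proof of Lemma~\ref{lem:key} is new.

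\subsection{Organisation of the paper}

Section~\ref{sec:defects} fixes conventions, describes the two surfaces and states the theorem. It lists everything we take from the literature: textbook facts on quantum groups, the definition of the defect skein theory, and the presentation of the unlocalised digon that gives the localisation its meaning. Section~\ref{sec:proof} contains the proof. The applications in \cite{BGJV} to other surfaces and to cluster algebras are not revisited.

\subsection{AI disclosure}

This paper, including its proofs, was written by the AI model Claude.

\section{Parabolic and Weyl defects}\label{sec:defects}

\subsection{Quantum groups: a review}

Let $G$ be a connected reductive group, with weight lattice $\Lambda$, dominant weights $\Lambda^+$ and longest Weyl group element $w_0$. As in \cite{BGJV}, the parameter $q$ is generic. The ground field $\K$ has characteristic zero and contains the required fractional powers of $q$. Put $U=U_q(\mathfrak g)$. The category $\Rep_qG$ consists of direct sums of the simple modules $V_\lambda$, $\lambda\in\Lambda^+$. We write $\sigma$ for its braiding and $M^U$ for the invariants of $M$. The category $\Rep_qT$ consists of $\Lambda$-graded vector spaces. Its simple objects $\chi_\lambda$ braid by $q^{(\lambda,\mu)}$, where the symmetric form $(\,,)$ is Weyl-invariant.

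Let $\hgt(\lambda)=\langle\lambda,2\rho^\vee\rangle\in\mathbb Z$, where $2\rho^\vee$ is the sum of the positive coroots. We use the following facts \cite[Chs.~5 and 7]{Jan}.
\begin{itemize}
\item The weight $\lambda$ occurs once in $V_\lambda$, and all other weights have smaller height. Also $V_\lambda^*\cong V_{-w_0\lambda}$.
\item Hence $V_\lambda\otimes V_\mu$ contains exactly one copy of $V_{\lambda+\mu}$, the \emph{\textbf{Cartan component}}, and every other constituent has highest weight of smaller height. The product of the highest weight vectors lies in the Cartan component, as does the product of the lowest weight vectors.
\item On highest weight vectors, $\sigma(v_\lambda\otimes v_\mu)=q^{(\lambda,\mu)}v_\mu\otimes v_\lambda$.
\end{itemize}

Fix a strictly dominant weight $\rho\in\Lambda$. One may take the sum of the fundamental weights, as in \cite{BGJV}, whenever it lies in $\Lambda$. All we use is that for each $\nu\in\Lambda$ the weight $\nu+n\rho$ is dominant for large $n$.

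\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\fill[orange!45] (-3,-1) rectangle (3,1);
\fill[blue!18] (-3,-.5) rectangle (3,.5);
\draw[very thick,teal] (-3,.5)--(3,.5) (-3,-.5)--(3,-.5);
\draw (-3,-1) rectangle (3,1);
\draw[line width=2.5pt] (-1,1)--(0,1) (-1,-1)--(0,-1);
\node at (1.5,0) {$G$};
\node at (1.5,.75) {\small $T$};
\node at (1.5,-.75) {\small $T$};
\node at (0,-1.5) {$\PP_2$};
\begin{scope}[xshift=8cm]
\fill[orange!45] (-3,-1) rectangle (3,1);
\fill[blue!18] (-3,-.5)--(-2,0)--(-3,.5)--cycle;
\fill[blue!18] (3,-.5)--(2,0)--(3,.5)--cycle;
\draw[very thick,teal] (-3,-.5)--(-2,0)--(-3,.5) (3,-.5)--(2,0)--(3,.5);
\draw[very thick,olive] (-2,0)--(2,0);
\fill (-2,0) circle (2.5pt) (2,0) circle (2.5pt);
\draw (-3,-1) rectangle (3,1);
\draw[line width=2.5pt] (-1,1)--(0,1) (-1,-1)--(0,-1);
\node at (1,.35) {$\T_{w_0}$};
\node at (0,-1.5) {$\WW$};
\end{scope}
\end{tikzpicture}
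\caption{The two decorated disks. Redecorated parabolic defects separate the blue $G$-regions from the orange $T$-regions. The thick boundary intervals are the $T$-gates.}\label{fig}
\end{figure}

\subsection{The digon}

The quantum base affine space is the graded algebra $\bigoplus_{\lambda\in\Lambda^+}V_\lambda^*$ in $\Rep_qG$. Its product $m$ is dual to the embeddings $V_{\lambda+\mu}\to V_\lambda\otimes V_\mu$ given by $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$. Thus $m$ is a projection onto the Cartan component, and the formula for $\sigma(v_\lambda\otimes v_\mu)$ dualises to
\begin{equation}\label{eq:comm}
m\circ\sigma=q^{(\lambda,\mu)}\,m
\end{equation}
on the product of the pieces of degrees $\lambda$ and $\mu$. The version $O_q(G^+/N)$ used in \cite{BGJV} rescales $m$ by a factor symmetric in $\lambda$ and $\mu$. This affects neither property, and we use no others.

Take two copies $X$ and $Y$ of this algebra. Let $X_\lambda$ be the piece of $X$ of degree $\lambda$, and let $Y_\lambda$ be the piece of $Y$ of degree $-w_0\lambda$. Then
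\[
X_\lambda\cong V_\lambda^*,\qquad Y_\lambda\cong V_\lambda,
\]
and \eqref{eq:comm} holds for both with this indexing. Let $S=X\otimes Y$ be the braided tensor product. It contains $X$ and $Y$ as subalgebras, with
\[
xy=x\otimes y,\qquad yx=\sigma(y\otimes x)\qquad(x\in X,\ y\in Y).
\]
It is an algebra in $\Rep_qG\boxtimes\Rep_qT\boxtimes\Rep_qT^{\bop}$, that is, a $\Lambda\times\Lambda$-graded algebra in $\Rep_qG$. Modules over $S$ are left modules in this category.

The description of the digon in \cite{JLSS,BJ} is as follows. With a gate in each of the three regions, the internal skein algebra of $\PP_2$ is $S$, and the free cocompletion of its skein category is
\begin{equation}\label{eq:digon}
\widehat{\SkCat}(\PP_2)\simeq S\md,
\end{equation}
compatibly with the actions at the gates. With only the two $T$-gates the internal skein algebra is $\SkAlg^{int}(\PP_2)=S^U$, because taking invariants is right adjoint to the inclusion of trivial representations.

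By Schur's lemma, $X_\lambda\otimes Y_\mu$ has a line of invariants if $\lambda=\mu$ and none otherwise. The skein $A_\lambda$ spans this line. Hence
\begin{equation}\label{eq:inv}
S^U=\bigoplus_{\lambda\in\Lambda^+}\K A_\lambda,\qquad \deg A_\lambda=(\lambda,-w_0\lambda).
\end{equation}
By definition \cite[\S3.2]{BGJV}, $\widehat{\SkCat}(\PP_2)[A_\rho^{-1}]$ is the full subcategory of \eqref{eq:digon} on which $A_\rho$ acts invertibly.

\subsection{The Weyl defect and its junctions}

We recall the definitions from \cite[\S\S2.3, 2.4, 3]{BGJV}. Skeins are coloured by finite-dimensional objects. The \emph{\textbf{Weyl defect}} $\T_{w_0}$ is the tensor category $\Rep_qT$ with the central functor
\begin{equation}\label{eq:weyl}
\cP:\Rep_qT\boxtimes\Rep_qT^{\bop}\to\Rep_qT,\qquad \chi_\alpha\boxtimes\chi_\beta\mapsto\chi_{\alpha+w_0\beta}.
\end{equation}
A \emph{\textbf{junction}}, where it meets two parabolic defects, is labelled by the category $\Rep_qT$ with distinguished object $\Dist=\chi_0$. The Weyl defect acts on this category by tensor product. We will not need to know how the parabolic defects act.

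Realise $\WW$ as $[-3,3]\times[-1,1]$, with junctions at $(\pm2,0)$ and the Weyl defect between them. The parabolic defects run outwards, and the gates lie over $[-1,0]$. For an interval $J$, let $\WW_J$ be the part of $\WW$ over $J$.

The skein relations over a basic disk are, by definition, the kernel of evaluation into the category labelling its deepest stratum. Each object of that category is the value of a single point, and each morphism is the value of a single coupon. So evaluation identifies the skein category of the disk with that category. The inclusion of a disk on the Weyl defect into a disk around a junction then becomes $V\mapsto V\triangleright\Dist$, which is an equivalence. In other words:
\begin{itemize}
\item[(J)] For $-2<s<t<2$, the inclusions of $\WW_{[s,t]}$ into $\WW_{[-3,t]}$ and into $\WW_{[s,3]}$ induce equivalences of skein categories.
\end{itemize}

\subsection{Generic invertibility}

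Let $L=\K[\Lambda]$ be the group algebra, with $e^\lambda$ placed in degree $(\lambda,-w_0\lambda)$. Both internal skein algebras below are taken at the two $T$-gates.

\begin{theorem}\label{thm:main}
There are isomorphisms
\[
\SkAlg^{int}(\PP_2)[A_\rho^{-1}]\cong L\cong\SkAlg^{int}(\WW)
\]
of algebras in $\Rep_qT\boxtimes\Rep_qT^{\bop}$. Their composite induces an equivalence
\[
\widehat{\SkCat}(\PP_2)[A_\rho^{-1}]\simeq\widehat{\SkCat}(\WW)
\]
of $\Rep_qT\boxtimes\Rep_qT^{\bop}$-module categories.
\end{theorem}

The following criterion spares us from tracking normalisations.

\begin{remark}\label{rem:L}
Suppose that a commutative $\Lambda\times\Lambda$-graded algebra has, in each degree $(\lambda,-w_0\lambda)$, a one-dimensional component spanned by a unit, and vanishes in all other degrees. Then it is isomorphic to $L$. Indeed, choose such a unit for each element of a basis of $\Lambda$. The Laurent monomials in these units form a basis of the algebra.
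\end{remark}

\section{Proof of generic invertibility}\label{sec:proof}

We show that each of the two categories is the category of graded modules over its own internal skein algebra, and that each algebra is $L$.

\subsection{Closing the $G$-gate}

The goal of this subsection is the following.

\begin{proposition}\label{prop:digon}
The algebra $C=S^U[A_\rho^{-1}]$ is isomorphic to $L$, and $M\mapsto M^U$ is an equivalence of $\Rep_qT\boxtimes\Rep_qT^{\bop}$-module categories
\[
\widehat{\SkCat}(\PP_2)[A_\rho^{-1}]\longrightarrow C\md.
\]
\end{proposition}

All our computations come from sliding a strand past a cup. Let $a\in X_\lambda\otimes Y_\lambda$ be $A_\lambda$ regarded as a tensor, and let $z$ be a vector in any object $Z$ of $\Rep_qG$. Since $a$ is invariant, the braiding exchanges $z\otimes a$ and $a\otimes z$. Expanding it by the hexagon axioms gives two identities in $X_\lambda\otimes Z\otimes Y_\lambda$:
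\begin{align}
(\sigma\otimes1)(z\otimes a)&=(1\otimes\sigma^{-1})(a\otimes z),\label{eq:slide1}\\
(1\otimes\sigma)(a\otimes z)&=(\sigma^{-1}\otimes1)(z\otimes a).\label{eq:slide2}
\end{align}

\begin{lemma}\label{lem:A}
Let $\lambda,\mu,\nu\in\Lambda^+$.
\begin{enumerate}
\item[(i)] For $s\in X_\mu Y_\nu$ we have $sA_\lambda=q^{(\lambda,\mu-\nu)}A_\lambda s$.
\item[(ii)] $A_\lambda A_\mu=A_\mu A_\lambda$, and this element is a non-zero multiple of $A_{\lambda+\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z=y\in Y_\nu$ in \eqref{eq:slide1} and multiply the three factors in $S$. The left side becomes $yA_\lambda$, and by \eqref{eq:comm} the right side becomes $q^{-(\lambda,\nu)}A_\lambda y$. In the same way, taking $z=x\in X_\mu$ in \eqref{eq:slide2} gives $A_\lambda x=q^{-(\lambda,\mu)}xA_\lambda$. This proves (i). The case $\mu=\nu$ shows that $A_\lambda$ and $A_\mu$ commute.

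By \eqref{eq:inv} it remains to check that $A_\lambda A_\mu\ne0$. Write $A_\lambda=\sum_i x_iy_i$ and $A_\mu=\sum_j x'_jy'_j$, where $(y_i)$ and $(y'_j)$ are weight bases. By Schur's lemma, $(x_i)$ and $(x'_j)$ are then bases with the opposite weights. By (i),
\[
A_\lambda A_\mu=q^{-(\lambda,\mu)}\sum_i x_iA_\mu y_i=q^{-(\lambda,\mu)}\sum_{i,j}x_ix'_j\otimes y'_jy_i .
\]
Only one term has second factor of weight $\lambda+\mu$. In that term $y_i,y'_j$ are highest weight vectors and $x_i,x'_j$ are lowest weight vectors, so both Cartan products are non-zero.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $M$ be a non-zero $S$-module on which every $A_\kappa$, $\kappa\in\Lambda^+$, acts injectively. Then $M^U\neq0$.
\end{lemma}

\begin{proof}
Fix a simple $U$-submodule $F\subset M$, and consider the pairs $(\lambda,\kappa)$ of dominant weights for which $V_\kappa$ occurs in $Y_\lambda F\subset M$. There is one with $\lambda=0$. For any such pair, $V_\kappa$ occurs in $V_\lambda\otimes F$. By duality $V_\lambda$ occurs in $V_\kappa\otimes F^*$, so $\hgt(\lambda)-\hgt(\kappa)$ is at most the largest height of a weight of $F^*$. We can therefore choose a pair for which the integer $\hgt(\kappa)-\hgt(\lambda)$ is minimal. Let $f:Y_\kappa\to Y_\lambda F$ be a $U$-linear embedding, and define the $U$-linear map
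\[
b:Y_\kappa\otimes Y_\kappa\to Y_{\kappa+\lambda}F,\qquad b(y\otimes y')=y\,f(y').
\]
If $V_\nu$ occurs in the image of $b$, minimality gives
\[
\hgt(\nu)-\hgt(\kappa+\lambda)\geq\hgt(\kappa)-\hgt(\lambda),
\]
that is, $\hgt(\nu)\geq\hgt(2\kappa)$. So $b$ kills every constituent of $Y_\kappa\otimes Y_\kappa$ other than the Cartan component. It therefore factors through $m$, and \eqref{eq:comm} yields $b\circ\sigma^{-1}=q^{-(\kappa,\kappa)}b$.

Now write $A_\kappa=\sum_i x_iy_i$ and put
\[
u=\sum_i x_i\,f(y_i)\in M.
\]
This is the image of the invariant tensor $a=\sum_i x_i\otimes y_i$ under a $U$-linear map, so $u\in M^U$. Take a non-zero $y\in Y_\kappa$, and apply the map $x\otimes y'\otimes y''\mapsto x\,b(y'\otimes y'')$ to \eqref{eq:slide1} with $z=y$. The left side becomes $\sum_i(yx_i)f(y_i)=yu$. The right side becomes $q^{-(\kappa,\kappa)}\sum_i x_iy_if(y)$. Thus
\[
yu=q^{-(\kappa,\kappa)}A_\kappa f(y).
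\]
Both $f$ and $A_\kappa$ are injective, so $u\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:digon}]
By Lemma~\ref{lem:A}(i), the homogeneous element $A_\rho$ commutes with each homogeneous element up to a non-zero scalar. Its powers thus form an Ore set, and $S_\loc=S[A_\rho^{-1}]$ is the direct limit of $S\to S\to\cdots$ under right multiplication by $A_\rho$. These maps are $U$-linear. Hence $S_\loc$ is a graded algebra in $\Rep_qG$ with $S_\loc^U=C$, and the localised skein category is $S_\loc\md$.

By Lemma~\ref{lem:A}(ii), $C$ is commutative. Every $A_\lambda$ is a unit in $C$, because $A_\lambda A_{n\rho-\lambda}$ is a non-zero multiple of $A_\rho^n$ for large $n$. The same lemma and \eqref{eq:inv} show that the component of $C$ of degree $(\nu,-w_0\nu)$ is the line spanned by $A_{\nu+n\rho}A_\rho^{-n}$ for large $n$, and that there are no other components. So $C\cong L$ by Remark~\ref{rem:L}.

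The functor $M\mapsto M^U$ is exact by semisimplicity, and has left adjoint $N\mapsto S_\loc\otimes_CN$. The isotypic decomposition of $S_\loc$ is a decomposition of right $C$-modules, with trivial component $C$. Hence the unit $N\to(S_\loc\otimes_CN)^U$ is an isomorphism. By the triangle identity, the counit $S_\loc\otimes_CM^U\to M$ is then an isomorphism on invariants. Its kernel and cokernel are $S_\loc$-modules without non-zero invariants, so they vanish by Lemma~\ref{lem:key}. Finally, the $T$-gates act by shifting the grading, and both functors commute with shifts.
\end{proof}

\subsection{Cutting off the junctions}

We now prove the corresponding statement for $\WW$.

\begin{proposition}\label{prop:weyl}
The algebra $E=\SkAlg^{int}(\WW)$ is isomorphic to $L$, and $\widehat{\SkCat}(\WW)\simeq E\md$ as $\Rep_qT\boxtimes\Rep_qT^{\bop}$-module categories.
\end{proposition}

Granting excision, the next lemma is just the identity $\Rep_qT\boxtimes_{\Rep_qT}\Rep_qT\simeq\Rep_qT$. We include a direct argument because $\WW$ has defects of codimension two.

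\begin{lemma}\label{lem:cut}
The inclusion $\WW_{[-1,1]}\subset\WW$ induces an equivalence of skein categories.
\end{lemma}

\begin{proof}
By (J) it suffices to treat $\WW_{[-3,1]}\subset\WW$. Any labelling of $\WW$ can be moved off the arc over $0$. By (J), its part in $\WW_{[0,3]}$ is isomorphic to a labelling of $\WW_{[0,1]}$. So the functor is essentially surjective.

Next take two labellings of $\WW_{[-3,1]}$, which up to isomorphism we may assume to lie over $[-3,0)$. Let $\Gamma$ be a ribbon graph between them in $\WW\times[0,1]$. Choose $t\in(0,1)$ so that $\Gamma$ is transverse to the square $Q_t=\{t\}\times[-1,1]\times[0,1]$. The part of $\Gamma$ to the right of $Q_t$ has all its endpoints on $Q_t$. Sliding this face onto the bottom of the cylinder turns that part into a morphism in $\SkCat(\WW_{[t,3]})$ from a labelling of $\WW_{[t,1]}$ to the empty labelling. By (J) it is equivalent to a \emph{unique} skein class over $[t,1]$. Substituting this class gives a skein $r(\Gamma)$ in $\WW_{[-3,1]}\times[0,1]$.

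The class $r(\Gamma)$ does not depend on $t$. Indeed, if $t<t'$, substitution at $t'$ replaces the part to the right of $Q_t$ by an equivalent skein over $[t,1]$, and uniqueness applies.

Isotopies and skein relations are generated by those supported in arbitrarily small balls: an isotopy can be fragmented, and the ball of a relation can be shrunk by a stratified isotopy. Given a move in a small ball, choose $Q_t$ disjoint from the ball. If the ball lies to the left of $Q_t$, the move is a relation in $\WW_{[-3,1]}\times[0,1]$. If it lies to the right, the substituted class is unchanged. So $r$ is well defined on skein classes. By construction it is inverse to the map induced by inclusion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
The strip $\WW_{[-1,1]}$ contains both gates. Lemma~\ref{lem:cut} therefore identifies $\widehat{\SkCat}(\WW)$ with $\Rep_qT$, with the gates acting through the functor $\cP$ of \eqref{eq:weyl}. By definition $E=\cP^R(\chi_0)$, where $\cP^R$ is the right adjoint. Its component of degree $(\alpha,\beta)$ is $\Hom(\chi_{\alpha+w_0\beta},\chi_0)$. This vanishes unless $\beta=-w_0\alpha$, in which case it is spanned by an isomorphism $\epsilon_\alpha$. The product in $E$ is the tensor product of morphisms, so each $\epsilon_\alpha$ is a unit.

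Since $\cP$ is central, naturality of the half-braiding shows that $\epsilon_\lambda\epsilon_\mu$ and $\epsilon_\mu\epsilon_\lambda$ differ by the braiding of their degrees in $\Rep_qT\boxtimes\Rep_qT^{\bop}$. (This is the usual commutativity argument, as in \cite[Lemma~3.5]{DMNO} and \cite[\S2.4]{BGJV}.) That braiding is $q^{(\lambda,\mu)-(w_0\lambda,w_0\mu)}=1$. Hence $E\cong L$ by Remark~\ref{rem:L}.

The non-zero homogeneous elements of $E$ are units, so every graded $E$-module is a direct sum of shifts of $E$. The shift by $(\alpha,\beta)$ is $\cP^R(\chi_{\alpha+w_0\beta})$. It is simple with scalar endomorphisms, and two shifts are isomorphic exactly when their values of $\alpha+w_0\beta$ agree. Thus the module functor $\cP^R:\Rep_qT\to E\md$, which preserves direct sums, is an equivalence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Propositions~\ref{prop:digon} and~\ref{prop:weyl} give isomorphisms of graded algebras
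\[
\SkAlg^{int}(\PP_2)[A_\rho^{-1}]=C\cong L\cong E=\SkAlg^{int}(\WW).
\]
They also give the outer two equivalences of module categories in
\[
\widehat{\SkCat}(\PP_2)[A_\rho^{-1}]\simeq C\md\simeq E\md\simeq\widehat{\SkCat}(\WW).
\]
The middle equivalence is the one induced by $C\cong E$.
\end{proof}

\begin{remark}
For degree reasons, the isomorphism sends $A_\lambda$ to a non-zero multiple of the strand $\epsilon_\lambda$ that joins the gates through the Weyl defect. A graded automorphism of $L$ is a rescaling by a character of $\Lambda$, so our isomorphism agrees with that of \cite{BGJV} up to such a rescaling.
\end{remark}

\begin{thebibliography}{DMNO13}

\bibitem[BGJV26]{BGJV} J.~Brown, J.~R.~G\'omez Garc\'ia, D.~Jordan and M.~Vancraeynest, \emph{Weyl defects in skein theory and quantum cluster charts}, arXiv:2609.09308.

\bibitem[BJ25]{BJ} J.~Brown and D.~Jordan, \emph{Parabolic skein modules}, arXiv:2505.14836.

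\bibitem[Coo19]{Coo} J.~Cooke, \emph{Excision of skein categories and factorisation homology}, arXiv:1910.02630.

\bibitem[DMNO13]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem[FG06]{FG06} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

\bibitem[Gro92]{Gro} F.~D.~Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. \textbf{107} (1992), 127--133.

\bibitem[IO26]{IO} T.~Ishibashi and H.~Oya, \emph{Algebraic study of quantum configuration spaces of decorated flags}, arXiv:2609.02509.

\bibitem[Jan96]{Jan} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in Mathematics 6, American Mathematical Society, 1996.

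\bibitem[JLSS21]{JLSS} D.~Jordan, I.~Le, G.~Schrader and A.~Shapiro, \emph{Quantum decorated character stacks}, arXiv:2102.12283.

\bibitem[Jos95]{Jos} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem[Pop87]{Pop} V.~L.~Popov, \emph{Contractions of the actions of reductive algebraic groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem[Wal06]{Wal} K.~Walker, \emph{TQFTs}, unpublished notes, 2006.

\end{thebibliography}
\end{document}
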